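\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sra}{\Rightarrow}

\begin{document}
\title{Frame and Riesz Properties of Normalized Operator Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normalized orbits $(T^nf/\|T^nf\|)_{n\in\N}$ of a Hilbert space operator $T$, which need not be normal, and ask two questions: (a) {\it When is a union of such orbits a frame?} (b) {\it When is one of them a Riesz sequence?} The answers depend on the set $E_T$ of points of the unit circle at which $(1-|\la|)\|(\la-T)^{-1}\|$ is non-tangentially unbounded. A strongly stable operator of spectral radius one has a frame of normalized orbits if and only if it has a frame of ordinary orbits and $|E_T|>0$, and the infimum of the upper frame bounds is exactly $1/|E_T|$. A polynomially bounded operator of class $C_{00}$ has a subexponentially decaying orbit whose normalization is a Riesz sequence if and only if $E_T$ has full measure, and this happens if and only if its $H^\infty$-calculus is bounded below. In particular, every $C_{00}$-contraction with isometric functional calculus has an invariant subspace on which it is similar to a weighted shift, and every weight that decreases to zero slowly enough occurs.
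\end{abstract}

\subjclass[2020]{42C15, 47A15, 47A10, 47A60, 47B37}
\keywords{Frames, normalized orbits, weighted shifts, invariant subspaces, resolvent growth}

\maketitle

\section{Introduction}
Dynamical sampling \cite{acmt,ackm} asks when the orbits $(T^nf_j)_{n\in\N}$ of a family of vectors under a bounded operator $T$ form a frame. If countably many vectors are allowed, the operators in question are known: $T$ has to be similar to a contraction whose adjoint is strongly stable \cite{ap,cmpp}. For a single vector, Christensen, Hasannasab, and Philipp \cite{chp} parametrized all such frames by inner functions. They also proved that an overcomplete frame $(T^nf)_{n\in\N}$ forces $T^n\to0$ strongly, so that its elements cannot have comparable norms. This suggests discarding the lengths of the iterates and considering the {\it normalized orbits} $(T^nf/\|T^nf\|)_{n\in\N}$.

Work on normalized orbits has concentrated on normal operators. They never form a frame if $T$ is self-adjoint \cite{accmp}; see \cite{yu} for further obstructions. The same was conjectured for normal operators in \cite{ackm}, but Krishtal and Pfander \cite{kp} found a diagonal counterexample. Tian then determined the essential spectra \cite{t1} and the moduli of the eigenvalues \cite{t2} which can occur in such examples. Our first aim is to decide whether a {\em given} operator, with no assumption of normality, has a frame of normalized orbits. We do so for all strongly stable operators of spectral radius one, and we compute the best upper frame bound. The spectrum does not determine the answer (Example \ref{ex:spectrum}). What matters is the growth of the resolvent inside the unit disk.

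Our second aim is to find single orbits whose normalization is a Riesz sequence. Such an orbit spans an invariant subspace on which $T$ is similar to a weighted shift. We prove that these subspaces exist in abundance for every polynomially bounded operator of class $C_{00}$ whose $H^\infty$-calculus is bounded below, for instance if the spectrum is the closed unit disk. Thus, in a central case of the invariant subspace theorems of Brown, Chevreau, and Pearcy \cite{bcp} and of Ambrozie and M\"uller \cite{am}, the restriction to the subspace can be identified, and even prescribed, up to similarity.

The remainder of this section fixes the notation and states the results. Section \ref{s:bessel} contains preliminary facts on Bessel orbits. In Section \ref{s:resolvent} we derive the obstructions caused by linear growth of the resolvent, and in Section \ref{s:construction} we construct orbits when this growth condition fails. The results on Riesz sequences and on frames are proved in Sections \ref{s:riesz} and \ref{s:frames}, respectively. Two appendices record the known facts on polynomially bounded operators and bounded analytic functions that we use.

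\subsection{Notation and basic definitions}
We write $\N=\{0,1,2,\ldots\}$. The space $\calH$ is a complex separable infinite-dimensional Hilbert space, $L(\calH)$ is the algebra of bounded operators on it, and $r(T)$ is the spectral radius of $T$. The normalized arc length of a set $F$ in the unit circle $\T$ is $|F|$, and $\int u$ is the integral of $u$ over $\T$ with respect to this measure. Functions in the Hardy spaces $H^2$ and $H^\infty$ of the unit disk $\D$ are identified with their boundary values, and $P_\la(\zeta)=(1-|\la|^2)|\zeta-\la|^{-2}$ is the Poisson kernel.

We say that $T\in L(\calH)$ has a {\em frame of orbits}, respectively a {\em frame of normalized orbits}, if there is an at most countable family $(f_j)_{j\in J}$ such that
$$
(T^nf_j)_{n\in\N,\,j\in J},\qquad\text{respectively}\qquad\left(\frac{T^nf_j}{\|T^nf_j\|}\right)_{n\in\N,\,j\in J},
$$
is a frame for $\calH$. Whenever an orbit is normalized, its elements are required to be non-zero. Frame, Bessel, and Riesz bounds refer to squared norms.

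The operator $T$ is {\em strongly stable} if $T^nx\to0$ for all $x\in\calH$, and of {\em class $C_{00}$} if both $T$ and $T^*$ are strongly stable. It is {\em polynomially bounded} if $\|p(T)\|\le C\|p\|_\infty$ for some $C$ and all polynomials $p$. Operators similar to contractions are polynomially bounded, but not conversely \cite{pi}. A polynomially bounded operator of class $C_{00}$ has an $H^\infty$-calculus (Appendix \ref{ap:pb}). A {\em weighted shift} is an operator $We_n=\alpha_ne_{n+1}$ on $\ell^2(\N)$ with bounded weights $\alpha_n>0$. An example is multiplication by $z$ on the space $H^2(\omega)$ of power series with the norm $\|\sum c_nz^n\|^2=\sum\omega(n)|c_n|^2$, where $\omega$ is positive and non-increasing.

For $\la\in\D$ and $e^{i\theta}\in\T$ put
$$
\varrho_T(\la):=(1-|\la|)\|(\la-T)^{-1}\|,\qquad \Gamma(e^{i\theta}):=\{re^{it}:0<r<1,\ |t-\theta|<1-r\},
$$
with $\varrho_T(\la):=\infty$ if $\la\in\sigma(T)$. Our results are phrased in terms of the set
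\begin{equation}\label{e:ET}
E_T:=\Big\{\zeta\in\T:\limsup_{\la\to\zeta,\ \la\in\Gamma(\zeta)}\varrho_T(\la)=\infty\Big\}.
\end{equation}
It is contained in $\sigma(T)$ and is invariant under similarity. Its complement is the union of the increasing closed sets
\begin{equation}\label{e:Fk}
F_k:=\big\{\zeta\in\T:\varrho_T(\la)\le k\text{ for all }\la\in\Gamma(\zeta)\text{ with }|\la|>1-\tfrac1k\big\},\qquad k\ge2.
\end{equation}

\subsection{An overview of the results}
Multiplying $T$ by a positive number does not change its normalized orbits. We use this to scale the spectral radius to one.

\begin{thm}\label{t:frames}
Let $T\in L(\calH)$ be strongly stable with $r(T)=1$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $T$ has a frame of normalized orbits.
\item[{\rm (ii)}] $T$ has a frame of orbits and $|E_T|>0$.
\item[{\rm (iii)}] $T$ is similar to a contraction, $T^*$ is strongly stable, and $|E_T|>0$.
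\end{enumerate}
If these conditions hold, the infimum of the upper bounds of all frames of normalized orbits of $T$ equals $1/|E_T|$. Moreover, if $T$ has a frame of orbits with bounds $A$ and $B$, then for each $\eps\in(0,A)$ it has a frame of normalized orbits with bounds
$$
A-\eps\qquad\text{and}\qquad B+|E_T|^{-1}+\eps.
$$
\end{thm}

For a contraction one can take $A=B$ to be any positive number, so the frame can be made as nearly tight as desired. The estimate of the upper bound from below refines and extends a result of Tian \cite{t1}, who proved it for one orbit of a normal operator with $\sigma(T)\cap\T$ in place of $E_T$. Like the theorem of \cite{ap,cmpp}, Theorem \ref{t:frames} allows countably many generators. This cannot be avoided (Example \ref{ex:jordan}), and we do not characterize the operators for which one generator suffices. The role of strong stability is discussed in Remark \ref{r:stable}.

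The second theorem concerns a single orbit.

\begin{thm}\label{t:riesz}
Let $T\in L(\calH)$ be polynomially bounded and of class $C_{00}$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $|E_T|=1$.
\item[{\rm (ii)}] $\|h(T)\|\ge\|h\|_\infty$ for all $h\in H^\infty$.
\item[{\rm (iii)}] There is $f\in\calH$ with $\|T^nf\|^{1/n}\to1$ whose normalized orbit is a Riesz sequence.
\item[{\rm (iv)}] $T$ has an invariant subspace on which it is similar to a weighted shift of spectral radius one.
\end{enumerate}
If these conditions hold, then so do the following.
\begin{enumerate}
\item[{\rm (a)}] The vectors $f$ in {\rm (iii)} are dense in $\calH$. For each $\eps\in(0,1)$ one of them has the Riesz bounds $1-\eps$ and $1+\eps$.
\item[{\rm (b)}] There is an increasing map $\tau:\N\to\N$ such that, for every positive non-increasing sequence $\omega$ with $\omega(n)\to0$ and $\inf_n\omega(\tau(n))/\omega(n)>0$, the restriction of $T$ to some invariant subspace is similar to multiplication by $z$ on $H^2(\omega)$.
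\item[{\rm (c)}] If $T$ is similar to a contraction, then $\calH=\calM_0+\calM_1$ with two closed invariant subspaces on each of which $T$ is similar to an orthogonal sum of weighted shifts.
\end{enumerate}
\end{thm}

Applying an estimate $\|h(T)\|\ge c\|h\|_\infty$ to the powers of $h$ shows that (ii) holds as soon as the calculus is bounded below. For a contraction, (ii) says that $T$ belongs to the class $\mathbb A$ of the theory of dual algebras \cite{bfp}. The sets where $\varrho_T$ is large were introduced by Apostol \cite{apo}, to whom the implication (i)$\Sra$(ii) is essentially due.

The closest precedent for (iv) is a theorem of K\'erchy \cite{ke}, extended to polynomially bounded operators by Gamal' \cite{ga}. It gives a restriction similar to the unweighted shift if the unitary asymptote of $T$ contains the bilateral shift. In our setting the unitary asymptote is trivial. For contractions with rich spectrum, Brown \cite{br} constructed invariant subspaces that can be realized as spaces of analytic functions; in (b) the norm of that space is prescribed as well. M\"uller and Tomilov \cite{mt} showed that almost orthonormal {\em finite} pieces of orbits, of any length, exist precisely when $\T$ lies in the approximate point spectrum. By Example \ref{ex:spectrum}, this condition does not suffice for an infinite orbit.

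A consequence of (b) is that any two operators satisfying Theorem \ref{t:riesz} have similar restrictions to infinite-dimensional invariant subspaces (Corollary \ref{c:common}).

Finally, the number $|E_T|$ has a meaning for ordinary orbits. It measures how far the convergence $T^nx\to0$ is from being uniform on the generators of Bessel orbits.

\begin{thm}\label{t:bessel}
Let $T\in L(\calH)$ be polynomially bounded and of class $C_{00}$, and put
$$
\gamma_n:=\sup\big\{\|T^nx\|^2:(T^mx)_{m\in\N}\text{ is a Bessel sequence with bound }1\big\}.
$$
Then $\gamma_n\to|E_T|$ as $n\to\infty$.
\end{thm}

\section{Bessel orbits of polynomially bounded operators}\label{s:bessel}
In Sections \ref{s:bessel}--\ref{s:riesz} the operator $T$ is polynomially bounded and of class $C_{00}$, and $E:=E_T$. We call a non-negative function $w\in L^1$ a {\em majorant}, respectively a {\em co-majorant}, of $x\in\calH$ if
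$$
\|h(T)x\|^2\le\int|h|^2w,\qquad\text{respectively}\qquad\|h(T)^*x\|^2\le\int|h|^2w,
$$
for all $h\in H^\infty$. By Theorem \ref{t:majorant} there is $K\ge1$ such that each $x$ has a majorant and a co-majorant with integrals at most $K^2\|x\|^2$. In particular, $\|h(T)\|\le K\|h\|_\infty$. Also, if a bounded sequence $(h_m)$ in $H^\infty$ converges to $h$ in $L^2$, then $h_m(T)\to h(T)$ and $h_m(T)^*\to h(T)^*$ strongly. If $w$ is a majorant of $x$, then $|h|^2w$ is a majorant of $h(T)x$, and likewise for co-majorants and $h(T)^*x$. Summing the co-majorant inequality over finitely many $a_j\in H^\infty$ and passing to adjoints gives
\begin{equation}\label{e:row}
\Big\|\sum_ja_j(T)v_j\Big\|^2\le K^2\Big\|\sum_j|a_j|^2\Big\|_\infty\sum_j\|v_j\|^2,\qquad v_j\in\calH.
\end{equation}

For $x\in\calH$ let
$$
\|x\|_T:=\sup\{\|p(T)x\|:p\text{ a polynomial},\ \|p\|_2\le1\}\in[0,\infty].
$$
Thus $\|x\|_T^2$ is the optimal Bessel bound of the orbit of $x$, and $\|x\|_T^2\le\|w\|_\infty$ for every majorant $w$. If $\|x\|_T<\infty$, the map $h\mapsto h(T)x$ extends from $H^\infty$ to the synthesis operator $U_x:H^2\to\calH$, which has norm $\|x\|_T$. With $M_h$ denoting multiplication by $h$ on $H^2$, we have
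\begin{equation}\label{e:intertwine}
U_{h(T)x}=h(T)U_x=U_xM_h,\qquad h\in H^\infty.
\end{equation}
We call the vector $x$ {\em compact} if $\|T^nx\|_T\to0$. In this case $\|x\|_T<\infty$, and $U_x$ is a norm limit of operators of finite rank.

For non-negative $\psi\in L^1$, let $O_\psi$ be the outer function with $|O_\psi|^2=1/(1+\psi)$ and $O_\psi(0)>0$; see Appendix \ref{ap:functions}.

\begin{lem}\label{l:compact}
For each $x\in\calH$ there is a non-negative $\psi\in L^1$ such that $h(T)x$ is compact whenever $h\in H^\infty$ and $|h|^2\psi$ is bounded. In particular, $x$ is a norm limit of compact vectors $x'$ with $\|x'\|_T\le\|x\|_T$.
\end{lem}
\begin{proof}
Since $T^nx\to0$, there are $n_k\in\N$ and majorants $w_k$ of $T^{n_k}x$ with $\int w_k\le4^{-k}$. Put $\psi:=\sum_k2^kw_k$. If $|h|^2\psi\le C$, then $\|T^nh(T)x\|_T^2\le\||h|^2w_k\|_\infty\le C2^{-k}$ for $n\ge n_k$. For the last assertion take $x'=O_{s\psi}(T)x$, let $s\downarrow0$, and use \eqref{e:outer} and \eqref{e:intertwine}.
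\end{proof}

The next lemma replaces the generators of a frame by compact ones. Its proof uses an analytic partition of unity, in the spirit of \cite{bo}.

\begin{lem}\label{l:compactframe}
Assume that $T$ has a frame of orbits with bounds $A$ and $B$, and let $\delta\in(0,1)$. Then there are compact vectors $u_1,u_2,\ldots$ with $\|u_j\|_T\le\delta$ whose orbits form a frame with bounds $(1-\delta)A$ and $(1+\delta)B$.
\end{lem}
\begin{proof}
Choose $\alpha\in(0,1)$ with $c:=\cos(\alpha\pi/2)\ge1/(1+\delta)$. Let $f$ be a generator of the given frame, and let $\psi$ correspond to $f$ as in Lemma \ref{l:compact}. Let $G$ be the $\alpha$-th power of the Herglotz integral of $1+\psi$. Then $\operatorname{Re}G\ge c|G|$ in $\D$, and $(1+\psi)^\alpha\le|G|<\infty$ a.e.\ on $\T$. With the convention $1/0=\infty$, define
$$
d_k:=\int_{1/(k+1)}^{1/k}Ge^{-tG}\,dt=e^{-G/(k+1)}-e^{-G/k}\in H^\infty,\qquad k\in\N.
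$$
Almost everywhere on $\T$ we have
$$
\sum_kd_k=1,\qquad\sum_k|d_k|\le\frac1c,\qquad|d_k|\le2e^{-c(1+\psi)^\alpha/(k+1)}.
$$
Factor $d_k=a_kb_k$ in $H^\infty$ with $|a_k|^2=|b_k|^2=|d_k|$ on $\T$. Since $|a_k|^2\psi$ is bounded, $a_k(T)f$ is compact. The row operator $(M_{a_k})_k$ and the column operator $(M_{b_k})_k$ have norms at most $c^{-1/2}$, and their product is the identity on $H^2$. Hence
$$
c\|u\|_2^2\le\sum_k\|M_{a_k}^*u\|_2^2\le c^{-1}\|u\|_2^2,\qquad u\in H^2.
$$
We apply this to $u=U_f^*v$, $v\in\calH$, and use \eqref{e:intertwine}. It follows that replacing each generator $f$ by the vectors $a_k(T)f$, $k\in\N$, yields a frame with bounds $cA$ and $B/c$. Finally, the frame operator does not change if a generator $u$ is replaced by $m$ copies of $u/\sqrt m$.
\end{proof}

\section{Linear growth of the resolvent}\label{s:resolvent}
The following proposition says that, after localization to the complement of $E$, the powers of $T$ tend to zero in operator norm. It is the source of all conditions on $E$ that we prove to be necessary. The proof integrates the resolvent along the boundary of a Privalov sawtooth region.

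\begin{prop}\label{p:local}
There are $h_n\in H^\infty$ such that
$$
\|h_n-1_{\T\setminus E}\,z^n\|_2\to0\qquad\text{and}\qquad\|h_n(T)\|\to0\qquad\text{as }n\to\infty.
$$
\end{prop}
\begin{proof}
By a diagonal argument, it suffices to prove this with $\T\setminus E$ replaced by one of the sets $F=F_k$ from \eqref{e:Fk}. We may assume that $F\ne\emptyset$. The constants $C$ below depend only on $k$.

{\em Step 1: The contours.} Identify $\T$ with $\R/2\pi\Z$, let $d(t)$ be the distance from $t$ to $F$, and put $\rho:=1-1/k$ and $D:=\{t:d(t)\le1/k\}$. The set $D$ is the whole circle or a finite union of closed arcs, at whose endpoints $d=1/k$. For $s\in[0,1]$ let $\Lambda_s$ be the contour
$$
\la_s(t):=r_s(t)e^{it},\qquad r_s(t):=\max\{\rho,\,1-s-d(t)\},\qquad t\in D.
$$
Then $|\la_s'|\le2$ a.e. For $s>0$, each point of $\Lambda_s$ lies in $\D$ and in the closure of one of the truncated cones in \eqref{e:Fk}. Since $\varrho_T:\D\to(0,\infty]$ is continuous, $\varrho_T\le k$ on $\Lambda_s$. The endpoints of the arcs of $\Lambda_s$ do not move with $s$, and $r_1\equiv\rho$. Cauchy's theorem therefore gives
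\begin{equation}\label{e:cauchy}
\Big\|\int_{\Lambda_s}\la^n(\la-T)^{-1}\,d\la\Big\|=\Big\|\int_{\Lambda_1}\la^n(\la-T)^{-1}\,d\la\Big\|\le C\rho^n,\qquad s>0.
\end{equation}

{\em Step 2: Reflection of the poles.} Put $\la^*:=1/\ol\la$ and define $g_{n,s}\in H^\infty$ by
$$
g_{n,s}(z):=\frac1{2\pi i}\int_{\Lambda_s}\frac{\la^n\,d\la}{\la^*-z},\qquad s>0.
$$
Since $(\la^*-z)^{-1}=\ol\la/(1-\ol\la z)$, for $u\in H^2$ we have
$$
\ip{g_{n,s}}{u}=\frac1{2\pi i}\int_D\la_s(t)^n\,\ol{\la_s(t)}\;\ol{u(\la_s(t))}\,\la_s'(t)\,dt.
$$
As $s\downarrow0$, the integrand converges a.e.\ to the corresponding expression with $s=0$. It is dominated by twice the radial maximal function of $u$, whose $L^2$-norm is at most $C\|u\|_2$. Hence $g_{n,s}$ converges weakly to some $g_n\in H^2$. As $d'=0$ a.e.\ on $F$, the part of the limit integral over $F$ equals $\ip{1_Fz^n}{u}$. The remaining part is bounded by $C\|r_0^n\|_{L^2(D\setminus F)}\|u\|_2$, and $r_0<1$ on $D\setminus F$. Moreover, the component of $1_Fz^n$ in $L^2\ominus H^2$ tends to zero as $n\to\infty$. Thus
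\begin{equation}\label{e:gn}
\|g_n-1_Fz^n\|_2\to0.
\end{equation}

{\em Step 3: The error caused by the reflection.} Let $x$ have a bounded majorant $w$, and let $y$ have a bounded co-majorant $w_*$. Put
$$
\Phi(\la):=(1-|\la|^2)\big(\|(1-\ol\la T)^{-1}x\|^2+\|(1-\la T^*)^{-1}y\|^2\big)\le\int P_\la\,(w+w_*).
$$
By Parseval's identity and the $C_{00}$-property,
\begin{equation}\label{e:abel}
\frac1{2\pi}\int_0^{2\pi}\Phi(re^{it})\,dt=(1-r^2)\sum_{m=0}^\infty r^{2m}\big(\|T^mx\|^2+\|T^{*m}y\|^2\big)\to0
\end{equation}
as $r\uparrow1$. For $\la\in\Lambda_s$, $s>0$, write $R=(\la-T)^{-1}$ and $R'=(\la^*-T)^{-1}$. Two applications of the resolvent identity yield
$$
R-R'=(\la^*-\la)\,R'\big(1+(\la^*-\la)R\big)R'.
$$
Since $|\la^*-\la|=(1-|\la|^2)/|\la|\le3(1-|\la|)$, the middle factor has norm at most $1+3k$. Hence $|\ip{(R-R')x}{y}|\le C\Phi(\la)$, and \eqref{e:cauchy} implies
$$
|\ip{U_xg_{n,s}}{y}|\le C\rho^n\|x\|\|y\|+C\int_Dr_s(t)^n\,\Phi(\la_s(t))\,dt.
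$$
Let $s\downarrow0$. On $F$ we have $r_s=1-s$ for small $s$, so the integral over $F$ tends to zero by \eqref{e:abel}. On $D\setminus F$ we estimate $\Phi$ by the bounded Poisson integral of $w+w_*$ and use dominated convergence. Since $\|x\|\|y\|\le\int(w+w_*)$, we arrive at
\begin{equation}\label{e:bn}
|\ip{U_xg_n}{y}|\le\int b_n(w+w_*),\qquad b_n:=C\rho^n+C\int_{D\setminus F}r_0(t)^nP_{\la_0(t)}\,dt.
\end{equation}
The function $b_n$ does not depend on $x$ and $y$, and $\eps_n:=\|b_n\|_1^{1/2}\to0$.

{\em Step 4: Correction by an outer function.} Put
$$
\psi_n:=|g_n-1_Fz^n|+b_n/\eps_n,\qquad\phi_n:=O_{\psi_n},\qquad h_n:=\phi_n^2g_n.
$$
Then $h_n\in H^2$ and $|h_n|\le1$ on $\T$, so $h_n\in H^\infty$. Since $\|\psi_n\|_1\to0$, we have $\phi_n\to1$ in $L^2$ by \eqref{e:outer}, and \eqref{e:gn} gives $\|h_n-1_Fz^n\|_2\to0$. Apply \eqref{e:bn} to $\phi_n(T)x$ and $\phi_n(T)^*y$. As $|\phi_n|^2b_n\le\eps_n$, we obtain
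$$
|\ip{h_n(T)x}{y}|\le\eps_n\int(w+w_*).
$$
This remains true if $w$ and $w_*$ are unbounded: apply it to $O_{sw}(T)x$ and $O_{sw_*}(T)^*y$, and let $s\downarrow0$. Consequently, $\|h_n(T)\|\le2K^2\eps_n\to0$.
\end{proof}

\begin{cor}\label{c:decay}
{\rm (a)} The numbers in Theorem {\rm\ref{t:bessel}} satisfy $\limsup_n\gamma_n\le|E|$.

{\rm (b)} Let $B>0$ with $B|E|<1$. Then there are $C>0$ and $q\in(0,1)$ such that every $f$ whose normalized orbit has the Bessel bound $B$ satisfies
$$
\|T^{n+m}f\|\le Cq^m\|T^nf\|,\qquad n,m\in\N.
$$
\end{cor}
\begin{proof}
If $\|x\|_T\le1$, then $\|x\|\le1$ and $\|T^nx\|\le\|h_n(T)\|+\|z^n-h_n\|_2$. The right hand side tends to $|E|^{1/2}$, which proves (a).

For (b), choose $N\ge1$ and $q_0\in(0,1)$ with $B\gamma_N\le q_0^2$, and put $s_n:=\sup_{m\ge n}\|T^mf\|$. For $m\ge n$ we have $\|T^mf\|_T\le\sqrt B\,s_n$ and hence $\|T^{m+N}f\|\le q_0s_n$. Thus $s_{n+N}\le q_0s_n$. Since $\|T^nf\|\le s_n\le K\|T^nf\|$, the claim follows with $q=q_0^{1/N}$.
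\end{proof}

\section{Construction of orbits}\label{s:construction}
In this section we assume that $|E|>0$ and write
$$
Q(p):=\frac1{|E|}\int_E|p|^2.
$$
Note that $Q(z^n)=1$ and $Q(p)\le|E|^{-1}\|p\|_2^2$. We first construct Bessel orbits which imitate the monomials in $L^2(E)$ for a long time. The use of interpolating sequences inside the Apostol sets goes back to \cite{am}.

\begin{lem}\label{l:block}
There is a constant $C_0$, depending only on $T$, with the following property. For all $N\ge1$ and $\delta>0$ there is a compact vector $x$ such that $\|x\|_T\le C_0$ and
\begin{equation}\label{e:block}
\big|\,\|p(T)x\|^2-Q(p)\big|\le\delta\|p\|_2^2\qquad\text{whenever }\deg p<N.
\end{equation}
\end{lem}
\begin{proof}
Let $M$ and the arcs $I_\la$ be as in Lemma \ref{l:beurling}, put $R:=20KM^2$, and let $0<\eta<1/2$. By \eqref{e:ET}, the arcs $I_\la$ with $\varrho_T(\la)>R$ and $1-|\la|<\eta$ form a Vitali cover of $E$. We select finitely many pairwise disjoint ones, $I_j=I_{\la_j}$, whose union differs from $E$ by a set of measure less than $\eta$. Lemma \ref{l:beurling} provides $a_j\in H^\infty$ with $a_j(\la_j)=1$ and $\sum_j|a_j|\le M$.

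Since $\varrho_T(\la_j)>R$, there is a unit vector $y_j$ such that $(T-\la_j)y_j$ or $(T-\la_j)^*y_j$ has norm less than $(1-|\la_j|)/R$. Each $h\in H^\infty$ can be written as $h(\la_j)+(z-\la_j)g$ with $\|g\|_\infty\le2\|h\|_\infty/(1-|\la_j|)$. In both cases, therefore,
\begin{equation}\label{e:eval}
|\ip{h(T)y_j}{y_j}-h(\la_j)|\le\frac{2K}R\|h\|_\infty=\frac{\|h\|_\infty}{10M^2}.
\end{equation}
Let $w_j$ be a majorant of $y_j$ with $\int w_j\le K^2$, and let $\phi_j:=O_{\psi_j}$, where $\psi_j=w_j/(K^2P_{\la_j})$. Then $K^2P_{\la_j}$ is a majorant of $\phi_j(T)y_j$, and $|\phi_j(\la_j)|\ge e^{-1/2}>3/5$ by \eqref{e:outer}. By \eqref{e:eval}, the vector $v_j:=(a_j^2\phi_j)(T)y_j$ has norm at least $1/2$. Put $e_j:=v_j/\|v_j\|$. Using one factor $a_j$ in \eqref{e:row}, for all scalars $c_j$ and polynomials $p$ we get
$$
\Big\|p(T)\sum_jc_je_j\Big\|^2\le4K^4M^2\int|p|^2\sum_j|c_j|^2|a_j|^2P_{\la_j}.
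$$
With $C_1:=2K^2M^2$, this has three consequences:
\begin{itemize}
\item $(e_j)$ has the Bessel bound $C_1^2$ (take $p=1$);
\item $\|(T-\la_j)e_j\|^2\le2C_1^2\eta$ (take one term and $p=z-\la_j$);
\item $\|\sum_jc_je_j\|_T\le C_1$ if $|c_j|^2=|I_j|$ for all $j$ (since $|I_j|P_{\la_j}\le1$).
\end{itemize}

Now let $\xi_j$ be independent random variables, uniformly distributed on $\T$, and set
$$
x:=|E|^{-1/2}\sum_j\xi_j|I_j|^{1/2}e_j.
$$
Then $\|x\|_T\le C_0:=C_1|E|^{-1/2}$. For $n,m<N$ we split $|E|\ip{T^nx}{T^mx}$ into its diagonal part and its off-diagonal part $Z_{n,m}$. As $|\zeta-\la_j|\le2\eta$ on $I_j$, the diagonal part is
$$
\sum_j|I_j|\ip{T^ne_j}{T^me_j}=\sum_j|I_j|\la_j^n\ol{\la_j}^{\,m}+O(\sqrt\eta)=\int_Ez^n\ol z^m+O(\sqrt\eta),
$$
with constants depending only on $N$ and $K$. The variables $\xi_j\ol{\xi_l}$, $j\ne l$, are orthonormal, so
$$
\mathbb E|Z_{n,m}|^2=\sum_{j\ne l}|I_j||I_l||\ip{T^{*m}T^ne_j}{e_l}|^2\le\eta\,C_1^2K^4.
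$$
Hence, for some choice of the $\xi_j$, all $N^2$ numbers $Z_{n,m}$ are $O(\sqrt\eta)$. For small $\eta$ this gives \eqref{e:block} with $\delta/2$ in place of $\delta$. By Lemma \ref{l:compact}, we may then replace $x$ by a nearby compact vector.
\end{proof}

For the rest of this section we fix $\delta\in(0,1)$ and a sequence of compact vectors $u_1,u_2,\ldots$, which may all be zero.

\begin{lem}\label{l:sequence}
There are integers $0=N_0<N_1<\cdots$ with $N_l\ge l^2$ and compact vectors $x_1,x_2,\ldots$ such that, for all $l\ge1$,
\begin{enumerate}
\item[{\rm (a)}] $\|x_l\|_T\le C_0$, and $x_l$ satisfies \eqref{e:block} with $N=N_l$;
\item[{\rm (b)}] $\|T^{N_l}x\|_T\le\delta4^{-l}$ for $x\in\{x_1,\ldots,x_{l-1},u_1,\ldots,u_l\}$;
\item[{\rm (c)}] $\|U_{x_l}^*U_{x_k}\|\le\delta4^{-l}$ for $k<l$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $N_k$ and $x_k$ have been chosen for $k<l$. Condition (b) holds if $N_l$ is large. Since the operators $U_{x_k}$ are compact and $T^*$ is strongly stable, there is $L\in\N$ with $\|T^{*L}U_{x_k}\|\le\delta4^{-l}/C_0$ for $k<l$. Take $x$ from Lemma \ref{l:block} with $N=N_l+L$, and put $x_l:=T^Lx$. Then (a) follows from $Q(z^Lp)=Q(p)$, and (c) from $U_{x_l}=T^LU_x$.
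\end{proof}

We know the orbit of $x_k$ up to time $N_k$, and it is negligible after time $N_{k+1}$. In between we only have the Bessel bound $C_0^2$. We will add up the $x_k$ with slowly decreasing coefficients, so that this uncontrolled part is always small compared with the sum of the later terms. A sum of blocks with increasing lifetimes is also used in \cite{kp}, but in the opposite regime, where one block dominates at a time.

Call a sequence $t=(t_k)_{k\ge1}$ of non-negative numbers {\em admissible} if
$$
\sum_kt_k=1\qquad\text{and}\qquad t_k\le\delta\sum_{l>k}t_l\quad\text{for all }k.
$$
For such a sequence define
$$
y_t:=\sum_k\sqrt{t_k}\,x_k,\qquad\beta_t(n):=\sum_{k:\,N_k>n}t_k,
$$
and let $\|\cdot\|_t$ be the norm of $H^2(\beta_t)$. The first series converges because $(x_k)$ is a Bessel sequence by (a) and (c). Admissibility implies
\begin{equation}\label{e:slow}
1\ge\beta_t(n)\ge(1+\delta)^{-l}\ge2^{-l}\qquad\text{for }n<N_{l+1}.
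\end{equation}
Let $\pi_kp$ be the sum of the terms of degree less than $N_k$ in the polynomial $p$. Suppose that $j\ge1$ and $\|T^{N_l}x\|_T\le\delta4^{-l}$ for all $l\ge j$. Then \eqref{e:slow} gives
\begin{equation}\label{e:tail}
\|(p-\pi_jp)(T)x\|\le\sum_{l\ge j}\delta4^{-l}\|(\pi_{l+1}-\pi_l)p\|_2\le\delta\,2^{1-j}\|p\|_t.
\end{equation}

\begin{prop}\label{p:main}
There is a constant $C$, depending only on $T$, with the following property. Let $\mathcal A$ be a set of admissible sequences with pairwise disjoint supports, and let $p_t$, $t\in\mathcal A$, be polynomials, only finitely many of them non-zero. Then
\begin{equation}\label{e:main}
\bigg|\,\Big\|\sum_{t\in\mathcal A}p_t(T)y_t\Big\|^2-\sum_{t\in\mathcal A}\sum_kt_k\,Q(\pi_kp_t)\bigg|\le C\sqrt\delta\sum_{t\in\mathcal A}\|p_t\|_t^2.
\end{equation}
In particular, the vectors
\begin{equation}\label{e:system}
\beta_t(n)^{-1/2}\,T^ny_t,\qquad n\in\N,\ t\in\mathcal A,
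\end{equation}
have squared norms between $1-C\sqrt\delta$ and $1+C\sqrt\delta$, and they have the Bessel bound $|E|^{-1}+C\sqrt\delta$. If $|E|=1$ and $C\sqrt\delta<1$, they form a Riesz sequence with bounds $1\pm C\sqrt\delta$.
\end{prop}
\begin{proof}
By the definition of $\beta_t$,
\begin{equation}\label{e:layers}
\sum_kt_k\|\pi_kp\|_2^2=\|p\|_t^2.
\end{equation}
Hence the assertions about \eqref{e:system} follow from \eqref{e:main} and the properties of $Q$.

To prove \eqref{e:main}, assume that $\sum_t\|p_t\|_t^2=1$. Put $q_k:=\sqrt{t_k}\,p_t$ if $k$ lies in the support of some $t\in\mathcal A$, and $q_k:=0$ otherwise. Then $\sum_tp_t(T)y_t=\sum_kq_k(T)x_k$. By \eqref{e:layers}, and since $t_k\le\delta\beta_t(n)$ for $N_k\le n<N_{k+1}$,
\begin{equation}\label{e:pieces}
\sum_k\|\pi_kq_k\|_2^2=1\qquad\text{and}\qquad\sum_k\|(\pi_{k+1}-\pi_k)q_k\|_2^2\le\delta.
\end{equation}
Set $v_k:=(\pi_{k+1}q_k)(T)x_k$ and $v_k':=(\pi_kq_k)(T)x_k$. From \eqref{e:tail} with $j=k+1$ we get
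$$
\sum_k\|q_k(T)x_k-v_k\|\le\delta.
$$
As $\|\pi_{k+1}q_k\|_2^2\le2$, Lemma \ref{l:sequence}(c) yields
$$
\sum_{k\ne l}|\ip{v_k}{v_l}|\le4\delta\sum_{l\ge1}(l-1)4^{-l}\le\delta.
$$
Finally, Lemma \ref{l:sequence}(a) and \eqref{e:pieces} give $\sum_k\|v_k'\|^2\le C_0^2$ as well as
$$
\sum_k\|v_k-v_k'\|^2\le C_0^2\delta\qquad\text{and}\qquad\Big|\sum_k\|v_k'\|^2-\sum_kQ(\pi_kq_k)\Big|\le\delta.
$$
Thus consecutive members of the list
$$
\Big\|\sum_kq_k(T)x_k\Big\|^2,\quad\Big\|\sum_kv_k\Big\|^2,\quad\sum_k\|v_k\|^2,\quad\sum_k\|v_k'\|^2,\quad\sum_kQ(\pi_kq_k)
$$
differ by $O(\sqrt\delta)$, with constants depending only on $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bessel}]
By Corollary \ref{c:decay}(a), it suffices to show that $\gamma_n\ge|E|$ when $|E|>0$. Choose an admissible $t$ supported on indices $k$ with $N_k>n$. Then $\beta_t(n)=1$ and $\beta_t\le1$. Proposition \ref{p:main} gives $\|T^ny_t\|^2\ge1-C\sqrt\delta$ and $\|y_t\|_T^2\le|E|^{-1}+C\sqrt\delta$. Since $\delta$ is arbitrary, the claim follows.
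\end{proof}

\section{Normalized orbits that are Riesz sequences}\label{s:riesz}
We now prove Theorem \ref{t:riesz}, except for part (c), which is proved in Section \ref{s:frames}.

\begin{proof}[Proof of the equivalences in Theorem \ref{t:riesz}]
(i)$\Sra$(iii). Let $\delta$ be small and $f:=y_t$ with any admissible $t$. By Proposition \ref{p:main}, the normalized orbit of $f$ is a Riesz sequence with bounds $1\pm O(\sqrt\delta)$. By \eqref{e:slow} and $N_l\ge l^2$ we have $2^{-\sqrt n}\le\beta_t(n)\le1$, so $\|T^nf\|^{1/n}\to1$.

(iii)$\Sra$(iv). The synthesis operator of the normalized orbit maps $\ell^2(\N)$ isomorphically onto an invariant subspace $\calM$. It intertwines the weighted shift with weights $\|T^{n+1}f\|/\|T^nf\|$ and $T|_\calM$. The spectral radius is one because $T$ is power bounded and $\|T^nf\|^{1/n}\to1$.

(iv)$\Sra$(ii). Let $\calM$ be the subspace in (iv). It is invariant under every $h(T)$. The spectrum of a weighted shift is a closed disk centered at the origin \cite[Thm.\ 4]{sh}, so $\sigma(T|_\calM)=\ol\D$. For $\la\in\D$ we can write $h(T)-h(\la)=(T-\la)g(T)$ with $g\in H^\infty$. The two factors commute, and so their product is not invertible on $\calM$. Hence $|h(\la)|\le\|h(T)\|$.

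(ii)$\Sra$(i). The functions in Proposition \ref{p:local} satisfy $\|h_n\|_2^2\to1-|E|$, while (ii) gives $\|h_n\|_2\le\|h_n(T)\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:riesz}{\rm(a)} and {\rm(b)}]
The statement on the Riesz bounds was shown above. Fix $\delta$ with $C\sqrt\delta<1$. For each admissible $t$, the map $p\mapsto p(T)y_t$ is then bounded and bounded below on $H^2(\beta_t)$.

(a) By Lemma \ref{l:compact} it suffices to approximate a compact vector $u$. Carry out the construction of Section \ref{s:construction} with $u_1=u$, and fix an admissible $t$. By \eqref{e:tail}, the map $p\mapsto p(T)u$ extends to a compact operator on $H^2(\beta_t)$. For $s>0$ and $f:=u+sy_t$, the map $p\mapsto p(T)f$ therefore extends to an operator on $H^2(\beta_t)$ with closed range and finite-dimensional kernel. This kernel is invariant under multiplication by $z$, which has no eigenvalues, so it is trivial. Hence the operator is bounded below, and $f$ satisfies (iii). Now let $s\downarrow0$.

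(b) Carry out the construction with all $u_j=0$, and put $\tau(n):=N_{2n+2}$. Let $\omega$ be as in the statement, with $\omega(0)=1$ and $\omega(\tau(n))\ge c\,\omega(n)$, where $0<c<1$. Set $b_k:=\omega(N_{k-1})$, $k\ge1$. Since $\tau(N_{k-1})\ge N_{2k}$, we have $b_{2k}\ge cb_k$. With $\nu:=\log_2(1/c)$, iteration gives
$$
b_j\le c^{-1}(k/j)^\nu b_k\le c^{-1}(k-j+1)^\nu b_k,\qquad j\le k.
$$
Therefore the numbers $s_k:=\max_{j\le k}(1+\delta)^{j-k}b_j$ satisfy $b_k\le s_k\le C'b_k$, with $C'$ independent of $k$. Moreover, $s_1=1$, $s_k\to0$, and $s_{k+1}\le s_k\le(1+\delta)s_{k+1}$. Thus $t_k:=s_k-s_{k+1}$ is admissible. For $N_{k-1}\le n<N_k$ we have $\beta_t(n)=s_k$ and $cb_k\le b_{k+1}\le\omega(n)\le b_k$. So the norms of $H^2(\beta_t)$ and $H^2(\omega)$ are equivalent, and the orbit of $y_t$ spans the required subspace.
\end{proof}

\begin{cor}\label{c:common}
Let $T_1$ and $T_2$ satisfy the hypotheses and the equivalent conditions of Theorem {\rm\ref{t:riesz}}. Then they have invariant subspaces on which they are similar to one and the same weighted shift.
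\end{cor}
\begin{proof}
Let $\tau$ be the maximum of the two maps constructed above. Put $m_0:=0$, $m_{k+1}:=\tau(m_k)$, and $\omega(n):=2^{-k}$ for $m_k\le n<m_{k+1}$. Then $\omega(\tau(n))\ge\omega(n)/2$, so (b) applies to both operators.
\end{proof}

\begin{ex}
Let $\varphi\in H^\infty$ with $|\varphi|<1$ a.e.\ on $\T$, and assume that $\varphi(\D)$ is dense in $\D$. Multiplication by $\varphi$ on $H^2$ is a $C_{00}$-contraction satisfying (ii). Hence, for a dense set of $f\in H^2$, the functions $\varphi^nf/\|\varphi^nf\|_2$ form a Riesz sequence.

Similarly, let $(\la_j)\subset\D$ satisfy $\sup_j|h(\la_j)|=\|h\|_\infty$ for all $h\in H^\infty$. Applied to the diagonal operator with entries $\la_j$, part (b) yields weights $c_j\ge0$ such that $\sum_jc_j|p(\la_j)|^2$ is comparable to the squared norm of $p$ in $H^2(\omega)$, for any prescribed $\omega$ that decreases to zero slowly enough.
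\end{ex}

\begin{rem}
Suppose only that $T$ is polynomially bounded and that $T^*$ is strongly stable, as is the case for every operator with a frame of orbits. Let $\calH_0:=\{x:T^nx\to0\}$. Then $T|_{\calH_0}$ is of class $C_{00}$, and Theorem \ref{t:riesz} decides whether $\calH_0$ contains a vector as in (iii). For such a vector outside $\calH_0$, the norms $\|T^nf\|$ are bounded above and below, so $T$ is similar to the unweighted shift on the span of the orbit. This is the case treated in \cite{ke,ga}.
\end{rem}

\section{Frames of normalized orbits}\label{s:frames}
In this section we prove Theorem \ref{t:frames} and give examples. The equivalence of (ii) and (iii) is the theorem of \cite{ap,cmpp} quoted in the Introduction: a bounded operator has a frame of orbits if and only if it is similar to a contraction and its adjoint is strongly stable. The remaining assertions are contained in the next two propositions.

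\begin{prop}\label{p:necessary}
Let $T\in L(\calH)$ be strongly stable with $r(T)=1$, and assume that $T$ has a frame of normalized orbits with upper bound $B$. Then $T$ is similar to a contraction, $T^*$ is strongly stable, and $B|E_T|\ge1$.
\end{prop}
\begin{proof}
Let $(f_j)$ be the generators, and let $A$ be a lower frame bound. As $T$ is power bounded, the numbers $s_{j,n}:=\sup_{m\ge n}\|T^mf_j\|$ are uniformly comparable to $\|T^nf_j\|$. Hence
$$
\|v\|_0^2:=\sum_{j,n}s_{j,n}^{-2}\,|\ip v{T^nf_j}|^2
$$
defines an equivalent Hilbert space norm. Since $s_{j,n}$ is non-increasing in $n$,
$$
\|T^{*m}v\|_0^2\le\sum_j\sum_{n\ge m}s_{j,n}^{-2}\,|\ip v{T^nf_j}|^2.
$$
So $T^*$ is a strongly stable contraction in the new norm. In particular, $T$ is similar to a contraction and of class $C_{00}$, and Corollary \ref{c:decay} applies. If $B|E_T|<1$, it gives
$$
A\|T^{*m}v\|^2\le\sum_{j,n}\frac{|\ip v{T^{n+m}f_j}|^2}{\|T^nf_j\|^2}\le C^2q^{2m}B\|v\|^2
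$$
with $q<1$. This contradicts $r(T)=1$.
\end{proof}

For the converse we add to each generator of an ordinary frame a vector from Section \ref{s:construction}. The added vector determines the norms along the orbit, and the original generators supply the lower frame bound.

\begin{prop}\label{p:sufficient}
Let $T\in L(\calH)$ be strongly stable with $|E_T|>0$, and assume that $T$ has a frame of orbits with bounds $A$ and $B$. Then, for each $\eps\in(0,A)$, it has a frame of normalized orbits with bounds $A-\eps$ and $B+|E_T|^{-1}+\eps$.
\end{prop}
\begin{proof}
The operator $T$ is similar to a contraction and of class $C_{00}$, so Sections \ref{s:bessel} and \ref{s:construction} apply. Fix an integer $m\ge1$, and let $\delta>0$ be small. The implied constants below depend only on $T$, $m$, $A$, and $B$. By Lemma \ref{l:compactframe} there are compact vectors $u_j$, $j\ge1$, with $\|u_j\|_T\le\delta$ such that $(\sqrt{m+1}\,T^nu_j)_{j,n}$ is a frame with bounds $(1-\delta)A$ and $(1+\delta)B$. We apply Lemma \ref{l:sequence} to these vectors.

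Choose pairwise disjoint infinite sets $J_j\subset\{j,j+1,\ldots\}$. Distribute the elements of $J_j$, in increasing order, cyclically among $m$ sets $J_{j,1},\ldots,J_{j,m}$. Let $t^{j,l}$ be the admissible sequence which is supported on $J_{j,l}$ and has the value $\delta(1+\delta)^{-\nu}$ at the $\nu$-th element of this set. Denote the associated vector and weight by $y_{j,l}$ and $\beta_{j,l}$. Then $\beta_{j,l}(n)=(1+\delta)^{-\nu}$, where $\nu$ is the number of $k\in J_{j,l}$ with $N_k\le n$. Hence $\beta_j:=\beta_{j,1}$ satisfies
\begin{equation}\label{e:betas}
\beta_j\le\beta_{j,l}\le(1+\delta)\beta_j\qquad\text{and}\qquad\beta_j(n)=1\quad\text{for }n<N_j.
\end{equation}
Put $u_{j,n}:=\beta_j(n)^{-1/2}T^nu_j$ and $y_{j,l,n}:=\beta_j(n)^{-1/2}T^ny_{j,l}$. By Proposition \ref{p:main} and \eqref{e:betas}, the family $(y_{j,l,n})$ has the Bessel bound $|E_T|^{-1}+O(\sqrt\delta)$.

For $n<N_j$ we have $u_{j,n}=T^nu_j$. By \eqref{e:tail}, the sequence $(u_{j,n})_{n\ge N_j}$ has the Bessel bound $\delta^24^{1-j}$. Consequently, $\|u_{j,n}\|\le\delta$ for all $j$ and $n$. Since $\beta_j\le1$, it also follows that $(\sqrt{m+1}\,u_{j,n})_{j,n}$ is a frame with bounds $A-O(\delta)$ and $B+O(\delta)$.

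With $\xi:=e^{2\pi i/(m+1)}$ we define the generators
$$
f_{j,s}:=u_j+\frac1{\sqrt m}\sum_{l=1}^m\xi^{ls}y_{j,l},\qquad j\ge1,\ s=0,\ldots,m.
$$
Apply \eqref{e:main} to the monomials $m^{-1/2}\xi^{ls}z^n$, $l=1,\ldots,m$. Together with \eqref{e:betas} and $\|u_{j,n}\|\le\delta$, this gives
\begin{equation}\label{e:norms}
\|T^nf_{j,s}\|^2=(1+O(\sqrt\delta))\,\beta_j(n).
\end{equation}
By the orthogonality of the characters of $\Z/(m+1)\Z$, for $v\in\calH$ we have
$$
\sum_{s=0}^m\frac{|\ip v{T^nf_{j,s}}|^2}{\beta_j(n)}=(m+1)|\ip v{u_{j,n}}|^2+\frac{m+1}m\sum_{l=1}^m|\ip v{y_{j,l,n}}|^2.
$$
Summing over $j$ and $n$ and using \eqref{e:norms}, we see that the normalized orbits of the vectors $f_{j,s}$ form a frame with bounds
$$
A-O(\sqrt\delta)\qquad\text{and}\qquad B+\frac{m+1}{m\,|E_T|}+O(\sqrt\delta).
$$
It remains to choose first $m$ large and then $\delta$ small.
\end{proof}

Scaling the generators of a frame of orbits makes $B$ arbitrarily small. The two propositions thus show that the infimum of the upper bounds is $1/|E_T|$, and Theorem \ref{t:frames} is proved.

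\begin{proof}[Proof of Theorem \ref{t:riesz}{\rm(c)}]
The operator $T$ has a frame of orbits, and we may assume that $B\le1/4$. Run the preceding proof with $m=1$. Since $|E_T|=1$, the family $(y_{j,1,n})_{j,n}$ is a Riesz sequence with bounds $1\pm O(\sqrt\delta)$. For small $\delta$, the family $(u_{j,n})_{j,n}$ has the Bessel bound $1/4$. Hence both families $(u_{j,n}\pm y_{j,1,n})_{j,n}$ are Riesz sequences. By \eqref{e:norms}, for $s=0,1$ the normalized orbits of the vectors $f_{j,s}$, $j\ge1$, form a Riesz basis of an invariant subspace $\calM_s$, on which $T$ is therefore similar to an orthogonal sum of weighted shifts. The union of the two bases is a frame for $\calH$, so $\calH=\calM_0+\calM_1$.
\end{proof}

The operators which generate the overcomplete frames of \cite{chp} all fall on the negative side of Theorem \ref{t:frames}.

\begin{cor}\label{c:chp}
Let $T\in L(\calH)$ and $f\in\calH$ be such that $(T^nf)_{n\in\N}$ is an overcomplete frame. Then $|E_T|=0$, and no family of normalized orbits of $T$ is a frame for $\calH$.
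\end{cor}
\begin{proof}
By \cite[Section 3]{chp}, the operator $T$ is similar to a $C_{00}$-contraction annihilated by an inner function $h$. We have $r(T)=1$, since otherwise the synthesis operator of the frame would be compact. Writing $h=h(\la)+(z-\la)g$, we get $(\la-T)g(T)=h(\la)$ and hence $\varrho_T(\la)\le2K/|h(\la)|$. As $|h|$ has the non-tangential limit $1$ almost everywhere, $|E_T|=0$.
\end{proof}

\begin{ex}\label{ex:spectrum}
Let $Te_n=\frac{|n|+1}{|n|+2}\,e_{n+1}$ on $\ell^2(\Z)$. This is an invertible $C_{00}$-contraction, and $\|T^{-n}\|$ grows polynomially, so $\sigma(T)\subset\T$. The orbit of $e_0$ is orthogonal, with $\|T^ne_0\|=1/(n+1)$. By Theorem \ref{t:riesz}, $|E_T|=1$. Thus $\sigma(T)=\T$, and $T$ has nearly tight frames of normalized orbits.

On the other hand, let $h$ be a singular inner function whose measure has support $\T$. The compression of the shift to $H^2\ominus hH^2$ is also a $C_{00}$-contraction with spectrum $\T$. It generates an overcomplete frame \cite{chp}. By Corollary \ref{c:chp}, it has no frame of normalized orbits and no vector as in Theorem \ref{t:riesz}(iii).
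\end{ex}

\begin{ex}\label{ex:jordan}
Let $T$ be the orthogonal sum of the nilpotent Jordan blocks of sizes $1,2,3,\ldots$. It is a $C_{00}$-contraction with $\sigma(T)=\ol\D$, so $E_T=\T$. Although the orbits of a dense set of vectors terminate, another dense set of vectors has normalized orbits that are Riesz sequences, and $T$ has frames of normalized orbits. Each of these frames needs infinitely many generators, because $\ker T^*$ is infinite-dimensional.
\end{ex}

\begin{rem}\label{r:stable}
Let $T$ be power bounded, and suppose that the normalized orbit of a single vector $f$ is a frame. If $\inf_n\|T^nf\|=0$, then $T$ is strongly stable, since $f$ is cyclic. Otherwise $(T^nf)_{n\in\N}$ is itself a frame which does not tend to zero, and by \cite{chp} the operator $T$ is similar to the shift $S$ on $H^2$. In this setting, strong stability thus excludes only one similarity class.

Nevertheless, the assumption cannot simply be dropped from Theorem \ref{t:frames}. The operator $S\oplus\frac12I$ on $H^2\oplus\ell^2$ satisfies (iii). If the normalized orbits of vectors $(g_j,v_j)$ have the joint Bessel bound $B$, then all $g_j$ are non-zero. Testing against $(z^N,0)$ and letting $N\to\infty$, each orbit contributes $1$. So there are at most $B$ generators, and their orbits are not complete.
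\end{rem}

\appendix

\section{Polynomially bounded operators}\label{ap:pb}
The following result is known; see \cite{bp,ga}. For contractions it holds with $K=1$ by the unitary dilation theorem. In general it rests on Bourgain's theorem \cite{bo} that every bounded operator from the disk algebra into a Hilbert space is $2$-summing, with $2$-summing norm at most an absolute constant times its norm. We recall the deduction.

\begin{thm}\label{t:majorant}
Let $T$ be polynomially bounded and of class $C_{00}$. Then $p\mapsto p(T)$ extends to an algebra homomorphism $H^\infty\to L(\calH)$, and each $h(T)$ is a strong limit of polynomials in $T$. There is $K\ge1$ such that for every $x\in\calH$ one can find non-negative $w,w_*\in L^1$, with integrals at most $K^2\|x\|^2$, satisfying
$$
\|h(T)x\|^2\le\int|h|^2w\qquad\text{and}\qquad\|h(T)^*x\|^2\le\int|h|^2w_*,\qquad h\in H^\infty.
$$
\end{thm}
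\begin{proof}
By Bourgain's theorem and Pietsch's domination theorem, there is a positive measure $\mu$ on $\T$ of mass at most $K^2\|x\|^2$ such that $\|p(T)x\|^2\le\int|p|^2\,d\mu$ for all polynomials $p$. Thus $p\mapsto p(T)x$ extends to a contraction $Y$ on the closure $P^2(\mu)$ of the polynomials in $L^2(\mu)$. For the Lebesgue decomposition $\mu=\mu_a+\mu_s$ one has the classical splitting $P^2(\mu)=P^2(\mu_a)\oplus L^2(\mu_s)$. The restriction $Y_s$ of $Y$ to $L^2(\mu_s)$ intertwines a unitary operator with $T$. Therefore $\|Y_s^*v\|=\|Y_s^*T^{*n}v\|\to0$ for all $v$, that is, $Y_s=0$. So the first inequality holds for polynomials, with $w$ the density of $\mu_a$. The same argument for $T^*$, followed by the substitution $\zeta\mapsto\ol\zeta$, gives $w_*$.

Each $h\in H^\infty$ is the a.e.\ limit of a bounded sequence of polynomials $p_m$. By the two inequalities, $p_m(T)$ and $p_m(T)^*$ converge strongly, to limits which do not depend on the choice of the sequence. This defines $h(T)$, and all assertions follow by passing to the limit.
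\end{proof}

\section{Bounded analytic functions}\label{ap:functions}
For non-negative $\psi\in L^1$, the outer function $O_\psi$ satisfies $\log|O_\psi(\la)|^2=-\int P_\la\log(1+\psi)$ for $\la\in\D$. Since $\|O_\psi\|_\infty\le1$, we also have $\|1-O_\psi\|_2^2\le2-2O_\psi(0)\le-2\log O_\psi(0)$. Hence
\begin{equation}\label{e:outer}
|O_\psi(\la)|^2\ge\exp\Big(-\int P_\la\psi\Big)\qquad\text{and}\qquad\|1-O_\psi\|_2^2\le\|\psi\|_1.
\end{equation}

For $\la=re^{it}$ with $1/2\le r<1$, let $I_\la:=\{e^{i\theta}:|\theta-t|\le1-r\}$. Then $|I_\la|=(1-r)/\pi$, and $\la\in\Gamma(\zeta)$ implies $\zeta\in I_\la$.

\begin{lem}\label{l:beurling}
There is an absolute constant $M\ge1$ with the following property. If the arcs $I_{\la_1},\ldots,I_{\la_m}$ are pairwise disjoint, then there are $a_j\in H^\infty$ with $a_j(\la_j)=1$ and $\sum_j|a_j|\le M$.
\end{lem}
\begin{proof}
Disjointness gives $|\la_j-\la_l|\ge c\,(2-|\la_j|-|\la_l|)$ for $j\ne l$, with an absolute constant $c>0$. So the points are separated in the pseudohyperbolic metric. If $\la_j$ lies in the Carleson square over an arc $I$, then $I_{\la_j}$ lies in a fixed dilate of $I$. Hence $\sum_j(1-|\la_j|)\delta_{\la_j}$ is a Carleson measure with an absolute bound. By Carleson's theorem \cite[Ch.\ VII, Thm.\ 1.1]{gar}, the interpolation constant of $(\la_j)$ is bounded by an absolute constant $M$. P.~Beurling's theorem \cite[Ch.\ VII, Thm.\ 2.1]{gar} then provides $a_j\in H^\infty$ with $a_j(\la_l)=\delta_{jl}$ and $\sum_j|a_j|\le M$.
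\end{proof}

\begin{thebibliography}{99}

\bibitem{accmp} A. Aldroubi, C. Cabrelli, A.\,F. \c Cakmak, U. Molter, and A. Petrosyan, Iterative actions of normal operators, J. Funct. Anal. 272 (2017), 1121--1146.

\bibitem{ackm} A. Aldroubi, C. Cabrelli, I. Krishtal, and U. Molter, Dynamical sampling: a survey, La Matematica 5 (2026), Article 37.

\bibitem{acmt} A. Aldroubi, C. Cabrelli, U. Molter, and S. Tang, Dynamical sampling, Appl. Comput. Harmon. Anal. 42 (2017), 378--401.

\bibitem{ap} A. Aldroubi and A. Petrosyan, Dynamical sampling and systems from iterative actions of operators, in: Frames and Other Bases in Abstract and Function Spaces, Birkh\"auser, 2017.

\bibitem{am} C. Ambrozie and V. M\"uller, Invariant subspaces for polynomially bounded operators, J. Funct. Anal. 213 (2004), 321--345.

\bibitem{apo} C. Apostol, Ultraweakly closed operator algebras, J. Operator Theory 2 (1979), 49--61.

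\bibitem{bfp} H. Bercovici, C. Foias, and C. Pearcy, Dual Algebras with Applications to Invariant Subspaces and Dilation Theory, CBMS Regional Conf. Ser. in Math. 56, Amer. Math. Soc., 1985.

\bibitem{bp} H. Bercovici and B. Prunaru, Quasiaffine transforms of polynomially bounded operators, Arch. Math. 71 (1998), 384--387.

\bibitem{bo} J. Bourgain, New Banach space properties of the disc algebra and $H^\infty$, Acta Math. 152 (1984), 1--48.

\bibitem{br} S.\,W. Brown, Full analytic subspaces for contractions with rich spectrum, Pacific J. Math. 132 (1988), 1--10.

\bibitem{bcp} S.\,W. Brown, B. Chevreau, and C. Pearcy, Contractions with rich spectrum have invariant subspaces, J. Operator Theory 1 (1979), 123--136.

\bibitem{cmpp} C. Cabrelli, U. Molter, V. Paternostro, and F. Philipp, Dynamical sampling on finite index sets, J. Anal. Math. 140 (2020), 637--667.

\bibitem{chp} O. Christensen, M. Hasannasab, and F. Philipp, Frame properties of operator orbits, Math. Nachr. 293 (2020), 52--66.

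\bibitem{ga} M.\,F. Gamal', On existence of shift-type invariant subspaces for polynomially bounded operators, arXiv:1812.01419.

\bibitem{gar} J.\,B. Garnett, Bounded Analytic Functions, revised first edition, Springer, 2007.

\bibitem{ke} L. K\'erchy, Shift-type invariant subspaces of contractions, J. Funct. Anal. 246 (2007), 281--301.

\bibitem{kp} I.\,A. Krishtal and G.\,E. Pfander, The normalized orbit of a bounded normal operator can be a frame, arXiv:2606.20848.

\bibitem{mt} V. M\"uller and Yu. Tomilov, Circles in the spectrum and the geometry of orbits: a numerical ranges approach, J. Funct. Anal. 274 (2018), 433--460.

\bibitem{pi} G. Pisier, A polynomially bounded operator on Hilbert space which is not similar to a contraction, J. Amer. Math. Soc. 10 (1997), 351--369.

\bibitem{sh} A.\,L. Shields, Weighted shift operators and analytic function theory, in: Topics in Operator Theory, Math. Surveys 13, Amer. Math. Soc., 1974, 49--128.

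\bibitem{t1} J. Tian, Normalized orbit frames and essential spectrum, arXiv:2609.23804.

\bibitem{t2} J. Tian, Normalized orbit frames and essential spectrum, II, arXiv:2610.19545.

\bibitem{yu} P.-T. Yu, Frame-normalizable sequences, arXiv:2308.13071.

\end{thebibliography}

\end{document}
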